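\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}

\begin{document}

\title[Lines and contact mappings of the Cartan group]{Straight lines and the contact mappings of the Cartan group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^1$-smooth contact mapping between open subsets of a flat $(2,3,5)$-distribution. We give a short proof, by calculus and linear algebra alone, of Austin's theorem that $f$ is $C^\infty$-smooth. The mapping takes horizontal lines to horizontal lines, and so preserves null separation for a certain quadratic form. This allows its derivative to be recovered from finite differences of its values.
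\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\fC$ be the Cartan group: the connected, simply connected Lie group whose Lie algebra has a basis $X_1,X_2,Y,Z_1,Z_2$ with $Z_1,Z_2$ central and
\[
  [X_1,X_2]=Y,\qquad [X_1,Y]=Z_1,\qquad [X_2,Y]=Z_2 .
\]
At each $p\in\fC$ the left-invariant fields $X_1,X_2$ span a plane $\rH_p$, whose vectors are called horizontal. By a $C^1$-diffeomorphism we mean a $C^1$-smooth injection of an open set, with open image and $C^1$-smooth inverse. Given an open set $\Omega\subset\fC$, a $C^1$-diffeomorphism $f:\Omega\to\fC$ is a contact mapping if $Df(p)\rH_p=\rH_{f(p)}$ for every $p\in\Omega$. Left translations are examples, and the class is closed under composition and inversion.

The planes $\rH_p$ form the flat model in Cartan's theory of $(2,3,5)$-distributions \cite{Cartan}. Any other flat $(2,3,5)$-distribution is carried to this one by $C^\infty$-smooth charts, so local regularity questions need only be answered on $\fC$. Our purpose is to give an elementary proof of the following result of Austin \cite[Theorem 1.1]{Austin}.

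\begin{thm}\label{thm:main}
Every $C^1$-smooth contact mapping from an open subset of $\fC$ into $\fC$ is $C^\infty$-smooth.
\end{thm}

\noindent The proof is completed at the end of Section \ref{sec:cartan}.

The earlier arguments all pass through contact vector fields. A stratified group is rigid if its Tanaka prolongation \cite{Tanaka} is finite-dimensional, and then the smooth contact fields on a domain form a finite-dimensional space. For $\fC$ the prolongation is the split form of $\mathfrak g_2$. Ottazzi and Warhurst \cite{OW} showed that $C^2$-smooth contact mappings of rigid groups are $C^\infty$-smooth, by pushing a contact field forward and mollifying the result within that space. A $C^1$-smooth mapping produces a field which is merely continuous. Austin dealt with this on $\fC$ by means of distributional identities for the Pansu derivative, and finished with the hypoellipticity of the sub-Laplacian. Independently, Lelmi \cite{Lelmi} found a shorter route, valid in every rigid group. It uses a weak form of the contact field equation, the smoothing of differential forms by group convolution, and again the finite-dimensionality of the space of contact fields.

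The proof below is particular to $\fC$ and does not recover Lelmi's theorem for other groups. In return, it needs no weak derivatives, mollification, Pansu differentiability or hypoellipticity. Nor does it need the rigidity of $\fC$, so Tanaka's theory and the computation of the prolongation also drop out.

The plan is as follows. In suitable coordinates on $\fC=\mR^5$, the affine plane $p+\rH_p$ is a union of horizontal straight lines, and one constant quadratic form $Q$ vanishes on every $\rH_p$. A first variation shows that a contact mapping $f$ sends horizontal lines to horizontal lines, and hence these planes to one another. It follows that
\[
  Q\bigl(f(p+te)-f(p)\bigr)=0
\]
for an open set of null vectors $e$ and all small $t$. Differentiating this identity once, we express $Df$ in terms of differences of values of $f$. Thus $Df$ is as smooth as $f$ is. This last step has nothing to do with the group, and we treat it first, in Section \ref{sec:null}.

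We use the full Euclidean derivative of $f$. The argument therefore does not address the conjectured smoothness of quasiconformal mappings of rigid groups \cite{KMX}.

\subsection{Acknowledgements}
The geometry we use is classical, although every fact needed is verified below. The equations \eqref{eq:pfaff} go back to the work of Cartan and Engel on $G_2$; see \cite{Agricola}. The horizontal lines are the singular, or rigid, curves studied by Bryant and Hsu \cite{BH}, and Proposition \ref{pro:lines} adapts their usual variational characterization to $C^1$-smooth mappings. The form $Q$ represents the flat case of Nurowski's conformal structure \cite{Nurowski}. The link between null separation and chains of two lines belongs to Tits's incidence geometry of $G_2$, and is explained by Baez and Huerta \cite{BaezHuerta}. Deriving regularity from the preservation of light cones is an idea from relativity \cite{Zeeman,HKM}. Incidence geometry was applied to contact mappings of low regularity, on other groups, by Kleiner, M\"uller and Xie \cite{KMXflag}.

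\section{Null vectors of a quadratic form}\label{sec:null}

Let $Q$ be a nondegenerate indefinite quadratic form on $\mR^n$, $n\geq3$, with associated symmetric bilinear form $\langle\cdot,\cdot\rangle$. Adjoints $A^*$ and orthogonal complements refer to this form. The null cone
\[
  \cN=\{e\in\mR^n\setminus\{0\} : Q(e)=0\}
\]
is a smooth hypersurface whose tangent space at $e$ is $e^\perp$.

Throughout this section $\Omega\subset\mR^n$ is an open neighborhood of $0$ and $f:\Omega\to\mR^n$ is a $C^1$-diffeomorphism. We put
\[
  M(p)=\bigl(Df(p)^*\bigr)^{-1}.
\]
Call $e\in\cN$ \textbf{admissible} for $f$ if
\begin{equation}\label{eq:adm}
  Q\bigl(f(p+te')-f(p)\bigr)=0
\end{equation}
for all $(p,t,e')$ in some neighborhood of $(0,0,e)$ in $\mR^n\times\mR\times\cN$. The admissible vectors form an open subset of $\cN$ which is invariant under multiplication by nonzero scalars.

\begin{lem}\label{lem:diff}
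Let $e$ be admissible. For all $(p,t)$ near $(0,0)$,
\begin{equation}\label{eq:transport}
  M(p+te)e=M(p)e,
\end{equation}
and if $t\neq0$ this vector is a nonzero multiple of $f(p+te)-f(p)$.
\end{lem}

\begin{proof}
Let $t\neq0$ and $d=f(p+te)-f(p)$. Then $d\ne0$, since $f$ is injective. Differentiating \eqref{eq:adm} with respect to $e'\in\cN$ at $e'=e$ gives $\langle d,Df(p+te)u\rangle=0$ for all $u\in e^\perp$. Hence $Df(p+te)^*d=\nu e$ for some scalar $\nu$, and $\nu\neq0$ because $Df$ is invertible. Differentiating \eqref{eq:adm} with respect to $p$ gives $Df(p)^*d=Df(p+te)^*d$. So both sides of \eqref{eq:transport} equal $d/\nu$.
\end{proof}

The second assertion of the lemma will determine $M$ up to a scalar factor, and the first will control that factor.

\begin{pro}\label{pro:gain}
If $f$ is $C^k$-smooth, $k\geq1$, and has an admissible vector, then $f$ is $C^{k+1}$-smooth near $0$.
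\end{pro}

\begin{proof}
No linear hyperplane $W$ contains a nonempty open subset of $\cN$. Otherwise $e^\perp=W$ for every $e$ in that subset, which would confine it to the line $W^\perp$, whereas $\dim\cN\geq2$. We can therefore find an admissible vector outside any finite union of hyperplanes. Choose in this way an admissible basis $e_1,\dots,e_n$, and then an admissible $e_0$ with no vanishing coordinate in that basis. After rescaling the basis, $e_0=e_1+\dots+e_n$.

Fix a small $\epsilon>0$. For $p$ near $0$ define the $C^k$-smooth functions
\[
  d_i(p)=f(p+\epsilon e_i)-f(p),\qquad i=0,\dots,n.
\]
By Lemma \ref{lem:diff}, $Me_i=\mu_id_i$ for nowhere vanishing scalar functions $\mu_i$. Thus $d_1,\dots,d_n$ is a basis at each point, and
\[
  d_0=\sum_{i=1}^n\frac{\mu_i}{\mu_0}\,d_i .
\]
By Cramer's rule each $\mu_i/\mu_0$ is $C^k$-smooth. So is the invertible matrix function $A=M/\mu_0$, because $Ae_i=(\mu_i/\mu_0)d_i$.

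It remains to treat $\mu_0$. Set $\rho_i(p,t)=\mu_0(p+te_i)/\mu_0(p)$. Identity \eqref{eq:transport} reads
\[
  \rho_i(p,t)\,A(p+te_i)e_i=A(p)e_i .
\]
The vectors $A(p+te_i)e_i$ and $A(p)e_i$ are nonzero and $C^k$-smooth in $(p,t)$, so $\rho_i$ is $C^k$-smooth near $(0,0)$. The telescoping product
\[
  \mu_0(t_1e_1+\dots+t_ne_n)=\mu_0(0)\prod_{i=1}^n\rho_i\Bigl(\sum_{j<i}t_je_j,\;t_i\Bigr)
\]
now shows that $\mu_0$ is $C^k$-smooth near $0$. The same is then true of $M=\mu_0A$, and of $Df=(M^*)^{-1}$.
\end{proof}

\section{Lines and contact mappings in the Cartan group}\label{sec:cartan}

For $a,b\in\mR^2$ write $a\wedge b=a_1b_2-a_2b_1$. Let $(x,\hat y,\hat z)\in\mR^2\times\mR\times\mR^2$ be exponential coordinates on $\fC$, as in \cite{Austin}. By the Baker--Campbell--Hausdorff formula, $a_1X_1+a_2X_2$ has components
\[
  \bigl(a,\ \tfrac12\,x\wedge a,\ \tfrac1{12}(x\wedge a)x-\tfrac12\hat y a\bigr).
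\]
We identify $\fC$ with $\mR^5$ using instead the global coordinates
\[
  (x,y,z)=(x,\ 2\hat y,\ 6\hat z+\hat yx).
\]
At $p=(x,y,z)$ the same vector field becomes
\[
  h_p(a)=\bigl(a,\ x\wedge a,\ (x\wedge a)x-ya\bigr).
\]
So $\rH_p=h_p(\mR^2)$, and a $C^1$-smooth curve is horizontal precisely when it satisfies
\begin{equation}\label{eq:pfaff}
  \dot y=x\wedge\dot x,\qquad \dot z=\dot y\,x-y\,\dot x .
\end{equation}
We call the $x$-component of a curve its projection. A $C^1$-smooth plane curve is the projection of exactly one horizontal curve once the initial point is prescribed. Left translations act on projections by translation, and the rotations $(x,y,z)\mapsto(Rx,y,Rz)$, $R\in\mathrm{SO}(2)$, preserve \eqref{eq:pfaff}.

Let $\Pi_p=p+\rH_p$, an affine plane in $\mR^5$. Substitution gives
\[
  h_{p+th_p(a)}(a)=h_p(a)\qquad\text{for all } t\in\mR.
\]
Hence the straight lines $t\mapsto p+th_p(a)$ are horizontal, and $q\in\Pi_p$ implies $p\in\Pi_q$. By uniqueness of lifts, a horizontal curve starting at $p$ whose projection lies in a straight line stays in $\Pi_p$.

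\begin{pro}\label{pro:lines}
Let $f:\Omega\to\fC$ be a $C^1$-smooth contact mapping. If $q\in\Pi_p$ and the segment from $p$ to $q$ lies in $\Omega$, then $f(q)\in\Pi_{f(p)}$.
\end{pro}

\begin{proof}
Assume $q\neq p$. After precomposing $f$ with a left translation and a rotation, we may take the segment to be $\ell(t)=(t,0,0,0,0)$, $0\leq t\leq T$. Let $g=f^{-1}$, let $\gamma=f\circ\ell$, and let $\sigma$ be the projection of $\gamma$. Since $\dot\gamma$ is horizontal and nonzero, $\dot\sigma$ never vanishes. It suffices to show that $\sigma$ lies in a straight line.

Take a smooth $\xi:[0,T]\to\mR^2$ vanishing at both endpoints, and let $\gamma_s$ be the horizontal curve starting at $\gamma(0)$ with projection $\sigma+s\xi$. By \eqref{eq:pfaff}, $\gamma_s(t)$ is a polynomial in $s$ whose coefficients are $C^1$-smooth in $t$. For small $s$, the curve $\ell_s=g\circ\gamma_s$ is defined, is horizontal, and starts at $0$. As $g$ is $C^1$-smooth, we have $\ell_s-\ell=O(s)$ and $\dot\ell_s-\dot\ell=o(1)$ as $s\to0$, uniformly in $t$. In particular, along $\ell_s$ the coordinates $x_2$ and $y$ are $O(s)$ and their $t$-derivatives are $o(1)$. Therefore
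\[
  z_2\bigl(g(\gamma_s(T))\bigr)=\int_{\ell_s}(x_2\,\rd y-y\,\rd x_2)=o(s).
\]
Let $\lambda$ be the differential of $z_2\circ g$ at $\gamma(T)$, and let $V=\partial_s\gamma_s(T)|_{s=0}$. We have just shown that $\lambda(V)=0$.

To compute $V$, replace the coordinate $z$ by $w=z+yx$, which satisfies $\dot w=2(x\wedge\dot x)x$ on horizontal curves. We have $\rd x(V)=\xi(T)=0$. Differentiating under the integral sign and integrating the terms containing $\dot\xi$ by parts, we find
\begin{align*}
  \rd y(V)&=\int_0^T(\xi\wedge\dot\sigma+\sigma\wedge\dot\xi)\,\rd t
           =2\int_0^T\xi\wedge\dot\sigma\,\rd t,\\
  \rd w(V)&=2\int_0^T\bigl(2(\xi\wedge\dot\sigma)\sigma+(\sigma\wedge\dot\sigma)\xi+(\xi\wedge\sigma)\dot\sigma\bigr)\,\rd t
           =6\int_0^T(\xi\wedge\dot\sigma)\sigma\,\rd t .
\end{align*}
The last equality uses $(\sigma\wedge\dot\sigma)\xi+(\xi\wedge\sigma)\dot\sigma=(\xi\wedge\dot\sigma)\sigma$, which holds for any three vectors in the plane.

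Write $\lambda=\alpha\cdot\rd x+\beta\,\rd y+\kappa\cdot\rd w$, where $\alpha,\kappa\in\mR^2$ and $\beta\in\mR$ do not depend on $\xi$. The covector $\rd z_2$ annihilates $\rH_{\ell(T)}$ and $g$ is a contact mapping, so $\lambda$ is nonzero and annihilates $\rH_{\gamma(T)}$. No covector $\alpha\cdot\rd x$ has both properties, so $(\beta,\kappa)\neq(0,0)$. The equation $\lambda(V)=0$ says that
\[
  \int_0^T(\beta+3\kappa\cdot\sigma)\,(\xi\wedge\dot\sigma)\,\rd t=0 .
\]
Since $\xi$ is arbitrary and $\dot\sigma$ never vanishes, $\beta+3\kappa\cdot\sigma\equiv0$. This forces $\kappa\neq0$, and so $\sigma$ lies in a straight line.
\end{proof}

We apply Section \ref{sec:null} with the nondegenerate quadratic form
\[
  Q(a,b,c)=b^2+a\wedge c,\qquad (a,b,c)\in\mR^2\times\mR\times\mR^2 .
\]
It vanishes on every $\rH_p$, because
\begin{equation}\label{eq:null}
  Q(h_p(a))=(x\wedge a)^2+(x\wedge a)(a\wedge x)=0 .
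\end{equation}

\begin{pro}\label{pro:adm}
Let $\Omega\subset\mR^5$ be an open Euclidean ball centered at $0$. Every $C^1$-smooth contact mapping $f:\Omega\to\fC$ has an admissible vector.
\end{pro}

\begin{proof}
Choose $\bar c\in\mR^2\setminus\{0\}$ with $(\bar c,0,0)\in\Omega$, and $\bar a\in\mR^2$ with $\bar c\wedge\bar a=1$. Then $\bar e=(\bar a,1,\bar c)$ belongs to $\cN$. We show that it is admissible.

Let $p=(x,y,z)$ be near $0$ and let $e=(a,b,c)\in\cN$ be near $\bar e$. We first find $q\in\Omega$ such that $\Pi_q$ contains the line $p+\mR e$. Consider the linear system
\begin{equation}\label{eq:vertex}
  b(x+v)-(y+x\wedge v)a=c
\end{equation}
in the unknown $v\in\mR^2$. At $(p,e)=(0,\bar e)$ it reads $v=\bar c$, so for nearby $(p,e)$ it has a solution $v$ close to $\bar c$. The point $q=p+h_p(v)$ is then close to $(\bar c,0,0)$, and so lies in $\Omega$. Also $q\in\Pi_p$, whence $p\in\Pi_q$.

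Writing $q=(x',y',z')$, equation \eqref{eq:vertex} becomes $bx'-y'a=c$. Taking the wedge product with $a$ and using $Q(e)=0$ gives $b\,(x'\wedge a)=c\wedge a=b^2$. As $b\neq0$, we get $x'\wedge a=b$. These two equations say that $e=h_q(a)$. Thus $p+\mR e\subset\Pi_q$.

Now let $t$ be any number with $p+te\in\Omega$. Since $\Omega$ is convex, Proposition \ref{pro:lines} places both $f(p)$ and $f(p+te)$ in $\Pi_{f(q)}$. Their difference lies in $\rH_{f(q)}$, so $Q(f(p+te)-f(p))=0$ by \eqref{eq:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the contact mapping $f:\Omega\to\fC$ is $C^k$-smooth for some $k\geq1$, and let $p\in\Omega$. With $L_p$ denoting left translation by $p$, the mapping $f\circ L_p$ is a $C^k$-smooth contact mapping on a small ball centered at $0$. It has an admissible vector by Proposition \ref{pro:adm}, so it is $C^{k+1}$-smooth near $0$ by Proposition \ref{pro:gain}. Hence $f$ is $C^{k+1}$-smooth near $p$, and therefore on all of $\Omega$. The theorem follows by induction on $k$.
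\end{proof}

\begin{rem}
Identity \eqref{eq:transport} says that, for each column $U$ of $(Df)^{-1}$, the function $\langle U,e\rangle$ is constant in the null direction $e$. This is an integrated form of the conformal Killing equation, and it makes sense for continuous $U$. Lemma \ref{lem:diff} is thus related to the vector field proofs of Liouville's theorem, such as that of Sarvas \cite{Sarvas}, which also influenced \cite{Austin}. Here the comparison with the chord $f(p+te)-f(p)$ makes it unnecessary to solve the equation.
\end{rem}

\end{document}
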